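\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\diff}{\triangle}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{remark}
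\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[Pseudo-multipliers of self-adjoint operators]{Calder\'on--Vaillancourt and Coifman--Meyer theorems\\ for pseudo-multipliers of self-adjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the H\"ormander classes of symbols whose Hermite pseudo-multipliers are bounded on $L^2(\RR^n)$, and the optimal modulus of continuity for boundedness on $L^p(\RR^n)$. The positive results are not tied to the Hermite operator. We prove a Calder\'on--Vaillancourt theorem for every positive self-adjoint operator on an $L^2$ space, which needs only a little more than half a derivative in each variable. We also prove a Coifman--Meyer theorem on $L^p$, $1<p<\infty$, for the generator of every symmetric contraction semigroup, with symbols holomorphic in sectors down to the optimal angle. Neither theorem uses a doubling condition or a kernel estimate, and their constants do not depend on the operator. In particular, they are dimension-free and apply on Wiener space.
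\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The subject of this article is the boundedness on Lebesgue spaces of pseudo-multipliers, which are spectral multipliers that are allowed to depend on the space variable. The model case is the Hermite operator $\LL=-\Delta+|x|^2$ on $\RR^n$, with eigenvalues $\lambda_k=2k+n$ and eigenprojections $\PP_k$, for which
$$T_\sigma f(x)=\sum_{k\in\NN_0}\sigma(x,\lambda_k)\,\PP_kf(x).$$
With the normalization of Ly and Naibo \cite{LN}, the H\"ormander classes of this setting are described by the estimates
\begin{align}\label{eq: class}
|\partial_x^\gamma\diff^\kappa\sigma(x,\lambda_k)|\lesssim\lambda_k^{m/2-\rho\kappa+\delta|\gamma|/2}\qquad\forall x\in\RR^n,\ k\in\NN_0,
\end{align}
where $m\in\RR$, $0\le\rho,\delta\le1$ and $\diff$ is the forward difference in $k$.

We prove an $L^2$ theorem for the pseudo-multipliers of an arbitrary self-adjoint operator $L\ge I$ (Theorem~\ref{th: L2}), and an $L^p$ theorem when $L$ generates a symmetric contraction semigroup (Theorem~\ref{th: Lp}). For the Hermite operator these lead to necessary and sufficient conditions (Theorem~\ref{th: sharp} and Corollaries~\ref{cor: HL2} and~\ref{cor: HLp}).

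The first $L^p$ estimates for Hermite pseudo-multipliers, by Epperson \cite{Ep} and by Bagchi and Thangavelu \cite{BT}, take boundedness on $L^2$ as a hypothesis, and \cite{BT} asks for conditions on the symbol that guarantee it. Cardona and Ruzhansky \cite{CR} studied Sobolev-type conditions. Ly and Naibo \cite{LN} obtained boundedness on $L^p$ for $m=0$, $\rho=1$ and $\delta<1$, using $2\lceil\frac{n+1}{2(1-\delta)}\rceil$ derivatives in $x$ and $n+1$ differences in $k$. Theorems of Calder\'on--Vaillancourt type for smooth symbols were then proved by Bagchi and Garg \cite{BG} for the Hermite and Grushin operators; see also Ly \cite{Ly}. For more general operators, Bernicot and Frey \cite{BF} and Georgiadis and Nielsen \cite{GN} treat the case $\rho=1$ on doubling spaces, assuming decay estimates for the heat semigroup.

We show that, for $\delta<1$, the symbols satisfying \eqref{eq: class} all give bounded operators on $L^2(\RR^n)$ if and only if
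\begin{align}\label{eq: order}
m\le-\tfrac12(1+\delta-2\rho)_+ .
\end{align}
One derivative and one difference suffice, and the bound is independent of $n$. The same sufficient condition holds for every self-adjoint operator $L\geq I$, once regularity in $x$ is measured through the commutator with $L$. In fact H\"older continuity of order $r$ in $x$ and Sobolev regularity of any order $\beta>\frac12$ in the spectral variable are enough, provided that also
\begin{align}\label{eq: order2}
m<r(1-\delta)-(1-\rho).
\end{align}
For $\LL$ and $\rho>0$, the conditions \eqref{eq: order} and \eqref{eq: order2} are both necessary. The second follows from the first when $r>\frac12$ and $\delta<1$. By comparison, general Euclidean pseudo-differential operators require $\frac n2$ derivatives in the Calder\'on--Vaillancourt theorem \cite{CV,Cor,CM}, and their critical order is proportional to $n$ \cite{Ho}. On $L^2$, pseudo-multipliers on any space thus behave as well as pseudo-differential operators on the line.

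For $p\ne2$ and $\rho=1$, Coifman and Meyer \cite{CM} found the optimal condition on the modulus of continuity in $x$ of a Euclidean symbol, namely $\int_0^1\omega(h)^2\frac{dh}h<\infty$. We prove that this condition suffices for the generator of every symmetric contraction semigroup. The symbol need only be bounded and holomorphic in a sector of angle larger than $\arcsin|1-\frac2p|$, which is the optimal angle already for multipliers \cite{CD,GMMST}. If the imaginary powers of $L$ grow polynomially, finitely many derivatives replace holomorphy. For $\LL$ the square Dini condition is also necessary.

The proofs replace kernel estimates by two commutator estimates, Lemmas~\ref{lem: window} and~\ref{lem: resolvent}. The other ingredients are classical. The decomposition into elementary symbols is due to Coifman and Meyer \cite{CM}, the smoothing of the symbol goes back to Nagase \cite{Na}, and the use of the Mellin transform to Cowling \cite{Cow} and Meda \cite{Me}. Measuring Lipschitz regularity by a commutator is a standard idea in non-commutative geometry \cite{Con}, and our counterexamples adapt that of Ching \cite{Ch}.

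We do not treat $L^p$ estimates with $p\neq2$ and $\rho<1$, nor the Besov and Triebel--Lizorkin scales and the growth factors in $x$ considered in \cite{LN}. The number of differences in Corollary~\ref{cor: HLp} is not claimed to be optimal.

The article is organized as follows. Section~\ref{sec: prelim} defines pseudo-multipliers and Lipschitz functions for a self-adjoint operator and contains the commutator estimates. Section~\ref{sec: L2} is devoted to $L^2$ and Section~\ref{sec: Lp} to $L^p$. Section~\ref{sec: app} gives examples and applications. A lemma on the extension of discrete symbols is left to the appendix.

\medskip

\textbf{Notation:} We write $\NN_0=\NN\cup\{0\}$, $t_+=\max\{t,0\}$ and $s\wedge t=\min\{s,t\}$. The norm of $L^p(X)$, or of its Hilbert-valued version, is $\|\cdot\|_p$, and $H^\beta$ is the $L^2$ Sobolev space of order $\beta$. Sectors are denoted by $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. Throughout,
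$$\psi(z)=\frac{z}{(1+z)^2}.$$

\section{Preliminaries}\label{sec: prelim}

Let $(X,\mu)$ be a $\sigma$-finite measure space and $L\ge I$ a self-adjoint operator on $L^2(X)$. A non-negative operator $L_0$ is covered by taking $L=I+L_0$. Set $A=L^{1/2}$, and let $\D$ be the dense subspace of functions with bounded spectral support. Functions of $L$ act componentwise on $L^2(X;\ell^2)$, and $\D(\ell^2)$ is defined in the same way. For sequences we write $a\cdot F=\sum_ia_iF_i$. Separable Hilbert spaces are identified with $\ell^2$ by choosing an orthonormal basis.

\subsection{Pseudo-multipliers}
Suppose that on each bounded interval $J\subset[1,\infty)$ the symbol $\sigma$ factors as
\begin{align}\label{eq: factor}
\sigma(x,\lambda)=a(x)\cdot e(\lambda),\qquad a\in L^\infty(X;\ell^2),\quad e:J\to\ell^2\text{ bounded and Borel}.
\end{align}
For $f=\Ind_J(L)f$, the sequence $e(L)f=(e_i(L)f)_i$ satisfies $\|e(L)f\|_2\le\sup_J|e|\,\|f\|_2$, and we set
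$$T_\sigma f=a\cdot e(L)f.$$
This defines $T_\sigma$ on $\D$; it is a double operator integral in the sense of \cite{BS}. The definition does not depend on the factorization. Indeed, $e(L)f$ takes values almost everywhere in the closed span of $e(J)$, and if $a(x)\cdot e(\lambda)=0$ for all $\lambda\in J$, then $a(x)$ annihilates that span. If $Lf=\lambda f$, then $T_\sigma f=\sigma(\cdot,\lambda)f$, so we recover the usual definition for $\LL$.

A factorization exists whenever $x\mapsto\sigma(x,\cdot)$ belongs to $L^\infty(X;H^\beta(J))$ with $\beta>\frac12$. Let $(e_i)$ be an orthonormal basis of $H^\beta(J)$ and $a_i(x)$ the coefficients of $\sigma(x,\cdot)$. Then $|e(\lambda)|$ is the norm of evaluation at $\lambda$, which is bounded by the Sobolev embedding.

\subsection{Lipschitz functions}

\begin{Definition}[Lipschitz seminorm]\label{def: lip}
For $a\in L^\infty(X;\ell^2)$, let $\Lip_L(a)$ be the least $\Lambda\in[0,\infty]$ such that
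\begin{align}\label{eq: lip}
|\ip{a\cdot F,Lg}-\ip{a\cdot LF,g}|\le\Lambda\big(\|AF\|_2\|g\|_2+\|F\|_2\|Ag\|_2\big)\qquad\forall F\in\D(\ell^2),\ g\in\D.
\end{align}
The modulus of continuity of $a$ is
$$K(h,a)=\inf\big\{\|a-b\|_\infty+h\Lip_L(b):b\in L^\infty(X;\ell^2)\big\},\qquad h>0.$$
\end{Definition}

Scalar functions are included as sequences with one entry.

\begin{Example}[Gradient forms]\label{ex: grad}
Let the form of $L$ be $\E(f,g)=\int(\nabla f\cdot\overline{\nabla g}+Vf\bar g)\,d\mu$, where $V\ge0$ and $\nabla$ obeys the Leibniz rule. If $a_i$ and $\bar a_i$ preserve the form domain, then
$$\ip{a\cdot F,Lg}-\ip{a\cdot LF,g}=\sum_i\big(\E(a_iF_i,g)-\E(F_i,\bar a_ig)\big)=\sum_i\int\big(F_i\nabla a_i\cdot\overline{\nabla g}-\bar g\,\nabla a_i\cdot\nabla F_i\big)\,d\mu.$$
The Cauchy--Schwarz inequality gives
\begin{align}\label{eq: grad}
\Lip_L(a)\le\Big\|\Big(\sum_i|\nabla a_i|^2\Big)^{1/2}\Big\|_\infty .
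\end{align}
This covers $\LL$, Schr\"odinger operators with non-negative potentials, weighted Riemannian manifolds, sub-Laplacians and the Ornstein--Uhlenbeck operator on Wiener space. For $L=\LL$, mollification shows that $|a(x)-a(y)|\le M|x-y|^r$ implies $K(h,a)\le C_nMh^r$, for $0<r\le1$.
\end{Example}

\begin{Example}[Jump forms]
Let $L=I+L_0$, where $L_0$ has the form $\frac12\iint|f(x)-f(y)|^2\,\pi(y,dx)\,d\mu(y)$ on its maximal domain and $\pi(y,dx)\,d\mu(y)$ is symmetric. For scalar $a$, the difference on the left of \eqref{eq: lip} equals
$$\frac12\iint(a(x)-a(y))\Big[F(y)\overline{(g(x)-g(y))}-(F(x)-F(y))\overline{g(y)}\Big]\pi(y,dx)\,d\mu(y).$$
Hence $\Lip_L(a)^2\le\frac12\esssup_y\int|a(x)-a(y)|^2\,\pi(y,dx)$. This covers graphs and fractional Laplacians.
\end{Example}

\subsection{Two commutator estimates}
The first estimate says that multiplication by a regular function does not move the spectrum far.

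\begin{Lemma}[Spectral localization]\label{lem: window}
Let $0<d\le\nu$, $a\in L^\infty(X;\ell^2)$ and $F=\Ind_{[\nu,\nu+d]}(A)F\in L^2(X;\ell^2)$. It holds that
$$\big\|\Ind_{\{|A-\nu|\ge y\}}(a\cdot F)\big\|_2\le4\Big(K(1/y,a)+\frac dy\|a\|_\infty\Big)\|F\|_2\qquad\forall y\ge d.$$
\end{Lemma}

\begin{proof}
Let $b\in L^\infty(X;\ell^2)$ with $\Lambda=\Lip_L(b)<\infty$. Given $v\in\D$, set $g=(A+\nu)^{-1}v$, so that $(A-\nu)v=(L-\nu^2)g$. We have
$$\|g\|_2\le\nu^{-1}\|v\|_2,\quad\|Ag\|_2\le\|v\|_2,\quad\|AF\|_2\le2\nu\|F\|_2,\quad\|(L-\nu^2)F\|_2\le3\nu d\|F\|_2.$$
By \eqref{eq: lip},
$$|\ip{b\cdot F,(A-\nu)v}|\le|\ip{b\cdot(L-\nu^2)F,g}|+3\Lambda\|F\|_2\|v\|_2\le3(d\|b\|_\infty+\Lambda)\|F\|_2\|v\|_2.$$
Since $\D$ is a core for $A$, it follows that $\|(A-\nu)(b\cdot F)\|_2\le3(d\|b\|_\infty+\Lambda)\|F\|_2$. The norm in the statement is therefore at most
$$\Big(\|a-b\|_\infty+\frac3y\big(d\|a\|_\infty+d\|a-b\|_\infty+\Lambda\big)\Big)\|F\|_2,$$
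and we take the infimum over $b$.
\end{proof}

We say that $L$ generates a \emph{symmetric contraction semigroup} if $\|e^{-tL}f\|_q\le\|f\|_q$ for all $t>0$, $1\le q\le\infty$ and $f\in L^2\cap L^q$.

\begin{Lemma}[Resolvent estimates]\label{lem: resolvent}
Let $L$ generate a symmetric contraction semigroup, let $1<p<\infty$ and set $\vartheta=2/\max\{p,p'\}$. If $b$ is scalar and $|b|\le1$, then for all $t>0$,
$$\|[b,\psi(tL)]\|_{p\to p}\le4\big(\sqrt t\,\Lip_L(b)\big)^{\vartheta}\qquad\text{and}\qquad\|\psi(tL)\|_{p\to p}\le2t^{-\vartheta}.$$
\end{Lemma}

\begin{proof}
Let $R=(I+tL)^{-1}$, so that $\psi(tL)=R-R^2$. For $f,g\in\D$,
$$\ip{(Rb-bR)f,g}=t\big(\ip{bLRf,Rg}-\ip{bRf,LRg}\big).$$
As $\|AR\|_{2\to2}\le(2\sqrt t)^{-1}$, \eqref{eq: lip} gives $\|[b,R]\|_{2\to2}\le\sqrt t\Lip_L(b)$. Thus $\|[b,\psi(tL)]\|_{2\to2}\le3\sqrt t\Lip_L(b)$. Also $\|\psi(tL)\|_{2\to2}\le t^{-1}$, because $L\ge I$. On $L^1$ and $L^\infty$ the operator $R=\int_0^\infty e^{-u}e^{-utL}du$ is a contraction, so the two operators have norms at most $4$ and $2$ there. We conclude by interpolation.
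\end{proof}

\section{Pseudo-multipliers on $L^2$}\label{sec: L2}

In this section we define the symbol classes, state the $L^2$ theorem and its converse for $\LL$, and then prove both.

\subsection{Classes of symbols and statement of the results}
Given $0\le\rho\le1$, set $\tau_0=1$ and $\tau_{j+1}=\tau_j+\tau_j^\rho$. For a symbol $\sigma$, let $\sigma_j(x)$ be the function
$$y\mapsto\sigma(x,\tau_j+y\tau_j^\rho),\qquad0\le y<1.$$

\begin{Definition}[Symbols of limited regularity]\label{def: class}
Let $m\in\RR$, $0\le\rho,\delta\le1$, $0<r\le1$ and $\beta>\frac12$. We write $\sigma\in S^m_{\rho,\delta}(L;r,\beta)$ if $\sigma_j\in L^\infty(X;H^\beta(0,1))$ for all $j$ and, for some $M$,
$$\|\sigma_j\|_\infty\le M\tau_j^{m/2},\qquad K(h,\sigma_j)\le M\tau_j^{m/2}\big(h\tau_j^{\delta/2}\big)^r\qquad\forall j\in\NN_0,\ h>0.$$
The least such $M$ is denoted $\|\sigma\|$.
\end{Definition}

\begin{Theorem}[Calder\'on--Vaillancourt theorem]\label{th: L2}
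Let $L\ge I$ be any self-adjoint operator on $L^2(X)$ and let $\sigma\in S^m_{\rho,\delta}(L;r,\beta)$. If
\begin{align}\label{eq: cond}
m\le-\tfrac12(1+\delta-2\rho)_+\qquad\text{and}\qquad m<r(1-\delta)-(1-\rho),
\end{align}
then $\|T_\sigma\|_{2\to2}\le C\|\sigma\|$, where $C$ depends only on $m,\rho,\delta,r$ and $\beta$.
\end{Theorem}

\begin{Theorem}[Necessity for the Hermite operator]\label{th: sharp}
Let $n\ge1$ and $\rho>0$. If \eqref{eq: cond} fails, then some $\sigma\in S^m_{\rho,\delta}(\LL;r,\beta)$ gives an unbounded operator on $L^2(\RR^n)$. The same holds for $\rho=0$ if the first inequality fails or $m>r(1-\delta)-1$. When the first inequality fails, or when $\delta=1$, the symbol can be chosen to satisfy \eqref{eq: class} for all $\gamma$ and $\kappa$.
\end{Theorem}

\begin{Remark}\label{rem: cases}
\begin{enumerate}[(i)]
\item If $\delta<1$ and $r>\frac12$, the first inequality in \eqref{eq: cond} implies the second. If $\rho=1$ and $\delta<1$, then \eqref{eq: cond} reduces to $m\le0$ for every $r>0$.
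\item An interval of length $\lambda^\rho$ in the spectrum of $L$ has length comparable to $\nu^{2\rho-1}$ in that of $A$, where $\nu=\sqrt\lambda$. The Euclidean type of our classes is therefore $(2\rho-1,\delta)$. The analogue of $S^0_{0,0}$ is $m=0$, $\rho=\frac12$, $\delta=0$, and there \eqref{eq: cond} says exactly that $r>\frac12$.
\end{enumerate}
\end{Remark}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{th: L2}]
Assume $\|\sigma\|=1$. On $[\tau_j,\tau_{j+1})$ we have a factorization \eqref{eq: factor} with $a=\sigma_j$ and $|e|\le C_\beta$, and it restricts to every subinterval.

If $\rho=1$, then \eqref{eq: cond} remains true with $\rho$ replaced by some $\rho_1<1$ close to $1$. In that case we cut each $[\tau_j,\tau_{j+1})$ into equal intervals of length comparable to $\tau_j^{\rho_1}$, and we rename $\rho_1$ as $\rho$. We may thus assume that $\rho<1$ and that $[1,\infty)$ is partitioned into intervals $J=[\nu_J^2,(\nu_J+d_J)^2)$, with $d_J\sim\nu_J^{2\rho-1}$ and $d_J\le\nu_J$, on which $\sigma=a_J\cdot e_J$ and
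$$|e_J|\lesssim1,\qquad\|a_J\|_\infty\lesssim\nu_J^m,\qquad K(h,a_J)\lesssim\nu_J^m(h\nu_J^\delta)^r.$$
For $f\in\D$, set $f_J=\Ind_J(L)f$ and $u_J=a_J\cdot e_J(L)f_J$. Then $T_\sigma f=\sum_Ju_J$, a finite sum.

For $N\in2^{\NN_0}$, let $\J_N=\{J:N\le\nu_J<2N\}$, $f_N=\sum_{J\in\J_N}f_J$ and $d=N^{2\rho-1}$. The points $\nu_J$, $J\in\J_N$, are separated by a constant times $d$, so $\#\J_N\lesssim N^{2-2\rho}$. Lemma~\ref{lem: window} and the trivial estimate give, for $J\in\J_N$ and all $y>0$,
\begin{align}\label{eq: tail}
\big\|\Ind_{\{|A-\nu_J|\ge y\}}u_J\big\|_2\lesssim N^m\Phi(y)\|f_J\|_2,\qquad\Phi(y)=\min\Big\{1,\Big(\frac{N^\delta}y\Big)^r+\frac dy\Big\}.
\end{align}
We split $u_J=u_J'+u_J''$, where $u_J'=\Ind_{\{|A-\nu_J|\ge N/2\}}u_J$.

\medskip
\underline{The terms $u_J'$.} By \eqref{eq: tail} and the Cauchy--Schwarz inequality,
$$\Big\|\sum_{J\in\J_N}u_J'\Big\|_2\lesssim N^{m+1-\rho}\big(N^{-r(1-\delta)}+N^{2\rho-2}\big)\|f_N\|_2 .$$
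The exponents $m+1-\rho-r(1-\delta)$ and $m-(1-\rho)$ are negative. The sum over $N$ is thus $\lesssim\|f\|_2$.

\medskip
\underline{The terms $u_J''$.} The sum $\sum_{J\in\J_N}u_J''$ has $A$-spectrum in $[N/2,5N/2]$, and these intervals have bounded overlap. It is therefore enough to prove that
\begin{align}\label{eq: near}
\Big\|\sum_{J\in\J_N}u_J''\Big\|_2\lesssim\|f_N\|_2 .
\end{align}
Let $Y=\{2^ld:l\in\NN_0,\ 2^ld\le N\}$. Write $u_J''=\sum_{y\in Y}u_{J,y}$, where $u_{J,d}$ is the part on which $|A-\nu_J|<d$ and, for $y>d$, $u_{J,y}$ is the part on which $y/2\le|A-\nu_J|<y$. For fixed $y$, these spectral sets overlap at most $Cy/d$ times as $J$ varies. By the spectral theorem and \eqref{eq: tail},
$$\Big\|\sum_{J\in\J_N}u_{J,y}\Big\|_2\lesssim\Big(\frac yd\Big)^{1/2}\Big(\sum_{J\in\J_N}\|u_{J,y}\|_2^2\Big)^{1/2}\lesssim N^m\Big(\frac yd\Big)^{1/2}\Phi(y)\|f_N\|_2 .$$
We sum over $y\in Y$. The term $d/y$ in $\Phi$ contributes at most $CN^m\le C$. It remains to bound
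$$S=N^m\sum_{y\in Y}\Big(\frac yd\Big)^{1/2}\min\Big\{1,\Big(\frac{N^\delta}y\Big)^r\Big\}.$$
If $r>\frac12$, the terms increase geometrically for $y\le N^\delta$ and decrease geometrically afterwards. Hence
$$S\lesssim N^m\max\{1,N^\delta/d\}^{1/2}=N^{m+\frac12(1+\delta-2\rho)_+}\le1.$$
If $r\le\frac12$, the terms are non-decreasing in $y$, and
$$S\lesssim(1+\log N)\,N^{m+1-\rho-r(1-\delta)}\lesssim1.$$
This proves \eqref{eq: near} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: sharp}]
Constants in this proof may depend on $n$. We construct symbols that are uniformly in the class, whose operator norms tend to infinity, and whose supports in $\lambda$ are compact and move off to infinity. Summing a sufficiently sparse subsequence then gives a single symbol with an unbounded operator.

Fix $\chi\in C_0^\infty(-\frac12,\frac12)$ with $\|\chi\|_2=1$, and $\tilde\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let $h_0$ be the normalized ground state in the variables $x'=(x_2,\dots,x_n)$. For a large $D\in2^{\NN}$ and $\nu\ge2D$, set
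$$g_D(x)=D^{-1/2}\chi(x_1/D)h_0(x'),\qquad\Theta_\nu(x_1)=\int_0^{x_1}\sqrt{\nu^2-y^2}\,dy,\qquad v_\nu=e^{i\Theta_\nu}g_D .$$
Then $\|v_\nu\|_2=1$ and
$$(\LL-\nu^2)v_\nu=e^{i\Theta_\nu}\big(-2i\Theta_\nu'\,\partial_1g_D-i\Theta_\nu''g_D-\partial_1^2g_D+(n-1)g_D\big),$$
so $\|(\LL-\nu^2)v_\nu\|_2\le C_0\nu/D$.

Let $N$ be dyadic with $2D\le N\le2D^{1+\rho}$, and put $W=\min\{8C_0N^{2\rho},N^2/100\}\sim N^{2\rho}$. Since $N^{1-2\rho}\le2D$, we have $W\ge4C_0N/D$. For $\frac12\le Q\le\frac N2$, let
$$\V(N,Q)=\{\nu\in[N,N+Q]:\nu^2\in N^2+5W\NN_0\},\qquad\text{so that}\quad\#\V(N,Q)\gtrsim\max\{1,QN^{1-2\rho}\}.$$
Fix $\phi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set $\phi_\nu(\lambda)=\phi((\lambda-\nu^2)/W)$ for $\nu\in\V(N,Q)$. These functions have disjoint supports contained in $(0.9N^2,2.3N^2)$. As $\|(\LL-\nu^2)v_\nu\|_2\le W/2$, Chebyshev's inequality gives
\begin{align}\label{eq: capture}
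\|\phi_\nu(\LL)v_\nu\|_2^2\ge\tfrac34 .
\end{align}

\medskip
\underline{The first inequality.} Take $N=2D$, $Q=N^\delta/2$ and
$$\sigma(x,\lambda)=N^m\sum_{\nu\in\V(N,Q)}\tilde\chi(x_1/D)\,e^{-i(\Theta_\nu-\Theta_N)(x_1)}\phi_\nu(\lambda).$$
For $|x_1|\le D$ and $l\ge1$ we have $|\partial_1^l(\Theta_\nu-\Theta_N)|\lesssim QN^{1-l}$. Hence $|\partial_x^\gamma\partial_\lambda^\kappa\sigma|\lesssim N^{m-2\rho\kappa+\delta|\gamma|}$ for all $\gamma$ and $\kappa$. This gives \eqref{eq: class} and, by \eqref{eq: grad}, $\|\sigma\|\lesssim1$. On the other hand, $T_\sigma^*v_N=N^m\sum_\nu\phi_\nu(\LL)v_\nu$ is an orthogonal sum. By \eqref{eq: capture},
$$\|T_\sigma\|_{2\to2}\gtrsim N^{m+\frac12(1+\delta-2\rho)_+},$$
which is unbounded if the first inequality fails.

\medskip
\underline{The second inequality.} Let $c_N=N^{m-r(1-\delta)}$ and
$$\sigma(x,\lambda)=\sum_{2D\le N\le2D^{1+\rho}}c_N\sum_{\nu\in\V(N,N/2)}\tilde\chi(x_1/D)\,e^{-i\Theta_\nu(x_1)}\phi_\nu(\lambda),$$
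with $N$ dyadic. For $\lambda\sim N^2$ we have $|\partial_x^\gamma\partial_\lambda^\kappa\sigma|\lesssim c_NN^{|\gamma|-2\rho\kappa}$, which is \eqref{eq: class} if $\delta=1$. For $\tau_j\sim N^2$ it follows that $\|\sigma_j\|_\infty\lesssim N^m$ and
$$K(h,\sigma_j)\lesssim c_N\min\{1,hN\}\le N^m(hN^\delta)^r.$$
Thus $\|\sigma\|\lesssim1$. Again $T_\sigma^*g_D$ is an orthogonal sum, and
$$\|T_\sigma\|_{2\to2}^2\gtrsim\sum_{2D\le N\le2D^{1+\rho}}N^{2(m-r(1-\delta)+1-\rho)}.$$
As $D\to\infty$, this is unbounded if the exponent is positive, and also if the exponent is zero and $\rho>0$.
\end{proof}

\section{Pseudo-multipliers on $L^p$}\label{sec: Lp}

In this section $L\ge I$ generates a symmetric contraction semigroup, $1<p<\infty$ and
$$\theta_p=\arcsin|1-2/p|.$$
We use the following theorem of Carbonaro and Dragi\v{c}evi\'c \cite{CD}: if $\theta>\theta_p$ and $\varphi$ is bounded and holomorphic in $\Sigma_\theta$, then
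\begin{align}\label{eq: CD}
\|\varphi(L)\|_{p\to p}\le C_{p,\theta}\sup_{\Sigma_\theta}|\varphi|.
\end{align}
The constant can be taken independent of $L$, since a countable direct sum of such generators is again one.

\subsection{Classes of symbols and statement of the result}

\begin{Definition}[Admissible weights]\label{def: weight}
A weight $w$ on $\RR$ is admissible for $(L,p)$ if it has one of the following forms:
\begin{enumerate}[\upshape(a)]
\item $w(s)=e^{\theta|s|}$ with $\theta>\theta_p$;
\item $w(s)=(1+|s|)^\beta$, where $\|L^{is}\|_{p\to p}\le B(1+|s|)^\alpha$ for some $B$ and $\alpha\ge0$, and $\beta>\alpha+\max\{\frac12,\frac1p\}$.
\end{enumerate}
\end{Definition}

For a bounded measurable function $\sigma$ on $X\times(0,\infty)$ and $t>0$, define
$$c^\sigma_t(x,s)=\frac1{2\pi}\int_0^\infty\sigma(x,\lambda/t)\psi(\lambda)\lambda^{-is}\,\frac{d\lambda}\lambda,\qquad N_t(\sigma)=\esssup_{x\in X}\|w\,c^\sigma_t(x,\cdot)\|_{L^2(\RR)}.$$
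Boundedness of $N_t(\sigma)$ in $t$ is a holomorphy condition in case (a), and H\"ormander's condition of order $\beta$ in case (b).

\begin{Theorem}[Coifman--Meyer theorem]\label{th: Lp}
Let $w$ be admissible for $(L,p)$, $0\le\delta<1$ and $(\omega_j)_{j\in\NN_0}\in\ell^2$. Let $\sigma$ be measurable on $X\times(0,\infty)$ and continuous in $\lambda$, and assume the following:
\begin{enumerate}[\upshape(i)]
\item $|\sigma|\le1$ and $N_t(\sigma)\le1$ for all $t>0$;
\item for each $j\in\NN_0$ there is a measurable function $b_j$ on $X\times(0,\infty)$, with $|b_j|\le1$, such that
$$\Lip_L(b_j(\cdot,\lambda))\le(2^j+\sqrt\lambda)^\delta\quad\forall\lambda>0,\qquad N_t(\sigma-b_j)\le\omega_j\quad\forall t\in(4^{-j-1},4^{-j}].$$
\end{enumerate}
Then $T_\sigma$ extends to a bounded operator on $L^2(X)$, and
$$\|T_\sigma f\|_p\le C\big(1+\|\omega\|_{\ell^2}\big)\|f\|_p\qquad\forall f\in L^2\cap L^p.$$
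The constant depends only on $p$, $\delta$ and $\theta$ in case {\upshape(a)}, and only on $p$, $\delta$, $\alpha$, $\beta$ and $B$ in case {\upshape(b)}.
\end{Theorem}

Condition (ii) says that $\sigma$ is a Lipschitz symbol of type $(1,\delta)$, up to errors that are square summable over the dyadic scales. Simpler conditions that imply it are given in Section~\ref{sec: app}.

\subsection{Proof of the theorem}
By \eqref{eq: CD} in case (a), and by hypothesis in case (b), we have $\|L^{is}\|_{p\to p}\lesssim w(s)$ and $w^{-1}\in L^2(\RR)$. Moreover, there is $\ve>0$ such that $w_0=w^{1-\ve}$ satisfies
\begin{align}\label{eq: weight}
\sum_{k\in\ZZ}\Big(w_0(k)^{-1}\sup_{k\le s\le k+1}\|L^{is}\|_{p\to p}\Big)^{p\wedge2}\lesssim1 .
\end{align}
Fix $u\in(\frac14,1]$ and set $t_j=u4^{-j}$ for $j\in\ZZ$. All the estimates below are uniform in $u$.

\begin{Lemma}[Square functions]\label{lem: square}
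For $\varphi\in\{\psi,\psi^2\}$, the function
$$G_\varphi f=\Big(\sum_{j\in\ZZ}\int_\RR\big|(t_jL)^{is}\varphi(t_jL)f\big|^2\frac{ds}{w_0(s)^2}\Big)^{1/2}$$
satisfies $\|G_\varphi f\|_p\lesssim\|f\|_p$ for all $f\in L^2\cap L^p$.
\end{Lemma}

\begin{proof}
Suppose $\zeta$ is holomorphic in $\Sigma_{\pi/2}$ and $|\zeta(z)|\lesssim(|z|\wedge|z|^{-1})^{1/2}$. The finite sums $\sum_j\pm\zeta(t_jz)$ are uniformly bounded there, so \eqref{eq: CD} and Khintchine's inequality give
\begin{align}\label{eq: LP}
\Big\|\Big(\sum_j|\zeta(t_jL)f|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,\qquad1<q<\infty.
\end{align}
Let $\Psi_s=((t_jL)^{is}\varphi(t_jL)f)_{j}$. Applying \eqref{eq: LP} to $L^{is}f$, with $\zeta=\varphi$ and with $\zeta(z)=\varphi(z)\log z$, we get $\|\Psi_s\|_p+\|\partial_s\Psi_s\|_p\lesssim\|L^{is}f\|_p$. Almost everywhere on $X$,
$$H_k:=\Big(\int_k^{k+1}|\Psi_s|^2ds\Big)^{1/2}\le\int_k^{k+1}\big(|\Psi_s|+|\partial_s\Psi_s|\big)\,ds,$$
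so $\|H_k\|_p\lesssim\sup_{k\le s\le k+1}\|L^{is}f\|_p$. Finally,
$$\|G_\varphi f\|_p\lesssim\Big\|\Big(\sum_k\frac{H_k^2}{w_0(k)^2}\Big)^{1/2}\Big\|_p\le\Big(\sum_k\Big(\frac{\|H_k\|_p}{w_0(k)}\Big)^{p\wedge2}\Big)^{1/(p\wedge2)},$$
and we apply \eqref{eq: weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: Lp}]
By Mellin inversion, $\sigma(x,\lambda)\psi(t\lambda)=\int c_t^\sigma(x,s)(t\lambda)^{is}ds$. Since $w^{-1}\in L^2$, this is a factorization of the form \eqref{eq: factor} through $L^2(\RR,ds)$. The pseudo-multiplier with symbol $\sigma(x,\lambda)\psi(t\lambda)^3$ is therefore
$$U_tf=\int_\RR c_t^\sigma(\cdot,s)\,\psi(tL)F_{t,s}\,ds,\qquad F_{t,s}=(tL)^{is}\psi(tL)f.$$
It is bounded on $L^2$ and equals $T_\sigma\psi(tL)^3$ on $\D$. As $\int_0^\infty\psi^3\frac{d\lambda}\lambda=\frac1{30}$, the operators
$$T^{(M)}=30\int_{4^{-M-1}}^{4^M}U_t\,\frac{dt}t=30\int_{1/4}^1\sum_{|j|\le M}U_{t_j}\,\frac{du}u$$
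converge to $T_\sigma$ on $\D$ as $M\to\infty$. We will prove that
\begin{align}\label{eq: goal}
\Big\|\sum_{|j|\le M}U_{t_j}f\Big\|_p\lesssim\big(1+\|\omega\|_{\ell^2}\big)\|f\|_p\qquad\forall f\in L^2\cap L^p,
\end{align}
uniformly in $M$ and $u$. This suffices. Indeed, $w$ is also admissible for $(L,2)$, so \eqref{eq: goal} holds for $p=2$. Hence $T_\sigma$ is bounded on $L^2$ and $T^{(M)}f\to T_\sigma f$ for every $f\in L^2$. Fatou's lemma then gives the $L^p$ estimate.

\medskip
\underline{Case $j<0$.} By (i) and the Cauchy--Schwarz inequality,
$$|U_{t_j}f|\le\Big(\int|\psi(t_jL)F_{t_j,s}|^2w_0(s)^{-2}ds\Big)^{1/2}.$$
A bounded operator on $L^p$ extends with the same norm to Hilbert-valued functions. Lemma~\ref{lem: resolvent} thus gives $\|U_{t_j}f\|_p\le2t_j^{-\vartheta}\|G_\psi f\|_p$, which is summable over $j<0$.

\medskip
\underline{Case $j\ge0$.} Let $\eta=\vartheta(1-\delta)/4$ and $\Omega_j=\{s:w(s)\le2^{\eta j}\}$. Since $w^{-1}\in L^2$, we have $|\Omega_j|\lesssim2^{2\eta j}$. Define
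$$q_j(x,s)=\Ind_{\Omega_j}(s)\,c^{b_j}_{t_j}(x,s).$$
On $\Omega_j$ we use (ii). Off $\Omega_j$ we use (i) and $w_0\le2^{-\ve\eta j}w$. For almost every $x$ this gives
\begin{align}\label{eq: q1}
\big\|w_0\big(c^\sigma_{t_j}-q_j\big)(x,\cdot)\big\|_{L^2(\RR)}\le\omega_j':=\omega_j+2^{-\ve\eta j},\qquad\|w_0\,q_j(x,\cdot)\|_{L^2(\RR)}\le1+\omega_j'.
\end{align}
Integrating the bounds on $b_j(\cdot,\lambda)$ with respect to $\lambda$, we also obtain
\begin{align}\label{eq: q2}
|q_j|\le1,\qquad\Lip_L(q_j(\cdot,s))\le\int_0^\infty\big(2^j+\sqrt{\lambda/t_j}\big)^\delta\psi(\lambda)\frac{d\lambda}\lambda\lesssim2^{j\delta}.
\end{align}
We write $U_{t_j}f=I_j+II_j+III_j$, where
\begin{gather*}
I_j=\int\big(c^\sigma_{t_j}-q_j\big)(\cdot,s)\,\psi(t_jL)F_{t_j,s}\,ds,\qquad II_j=\psi(t_jL)\int q_j(\cdot,s)F_{t_j,s}\,ds,\\
III_j=\int_{\Omega_j}\big[q_j(\cdot,s),\psi(t_jL)\big]F_{t_j,s}\,ds.
\end{gather*}
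By \eqref{eq: q1} and the Cauchy--Schwarz inequality in $s$ and $j$,
$$\sum_j|I_j|\le\|\omega'\|_{\ell^2}\,G_{\psi^2}f.$$
By the dual of \eqref{eq: LP} for the exponent $p'$, followed by \eqref{eq: q1},
$$\Big\|\sum_jII_j\Big\|_p\lesssim\Big\|\Big(\sum_j\Big|\int q_j(\cdot,s)F_{t_j,s}\,ds\Big|^2\Big)^{1/2}\Big\|_p\le\big(1+\|\omega'\|_{\ell^2}\big)\|G_\psi f\|_p .$$
For the last term, Lemma~\ref{lem: resolvent} and \eqref{eq: q2} bound the commutator on $L^p$ by $C2^{-j\vartheta(1-\delta)}=C2^{-4\eta j}$. For $s\in\Omega_j$ we have $\|F_{t_j,s}\|_p\lesssim w(s)\|f\|_p\le2^{\eta j}\|f\|_p$. Hence
$$\|III_j\|_p\lesssim2^{2\eta j}\,2^{-4\eta j}\,2^{\eta j}\|f\|_p=2^{-\eta j}\|f\|_p .$$
These three estimates and Lemma~\ref{lem: square} prove \eqref{eq: goal}.
\end{proof}

\section{Examples and applications}\label{sec: app}

We now specialize Theorems~\ref{th: L2} and~\ref{th: Lp}, first to the Hermite operator and then to holomorphic symbols, and compare the outcome with earlier results.

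\subsection{Hermite pseudo-multipliers on $L^2$}

\begin{Corollary}[The $L^2$ bounded H\"ormander classes]\label{cor: HL2}
Let $0\le\rho\le1$, $0\le\delta<1$ and $m\le-\frac12(1+\delta-2\rho)_+$. If
\begin{align}\label{eq: HL2}
|\diff^\kappa\sigma(x,\lambda_k)|+\lambda_k^{-\delta/2}|\nabla_x\diff^\kappa\sigma(x,\lambda_k)|\le\lambda_k^{m/2-\rho\kappa}\qquad\forall x\in\RR^n,\ k\in\NN_0,\ \kappa\in\{0,1\},
\end{align}
then $\|T_\sigma\|_{2\to2}\le C(m,\rho,\delta)$, independently of $n$. For every larger $m$ there is a symbol that satisfies \eqref{eq: class} for all $\gamma$ and $\kappa$ and whose operator is unbounded on $L^2(\RR^n)$. If $\delta=1$ and $\rho>0$, the same statements hold with the condition $m<\rho-1$.
\end{Corollary}

\begin{proof}
Extend $\sigma(x,\cdot)$ to be linear between consecutive eigenvalues, linear on $[\frac n2,n]$, and zero for $\lambda\le\frac n2$. Then
$$|\partial_\lambda^\kappa\sigma|+\lambda^{-\delta/2}|\nabla_x\partial_\lambda^\kappa\sigma|\lesssim\lambda^{m/2-\rho\kappa},\qquad\lambda\ge1,\ \kappa\in\{0,1\},$$
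with a constant independent of $n$. By \eqref{eq: grad}, $\sigma\in S^m_{\rho,\delta}(\LL;1,1)$ with $\|\sigma\|\lesssim1$. The claims follow from Theorems~\ref{th: L2} and~\ref{th: sharp} and Remark~\ref{rem: cases}.
\end{proof}

In particular, the classes \eqref{eq: class} with $m=0$ and $\delta=\rho<1$ contain unbounded operators. The correct condition at order zero is $\delta\le2\rho-1$, $\delta<1$.

\subsection{Hermite pseudo-multipliers on $L^p$}
The heat kernel of $\LL$ is non-negative and dominated by that of $-\Delta$. Hence $\LL$ generates a symmetric contraction semigroup, and the theorem of Sikora and Wright \cite{SW} gives
\begin{align}\label{eq: SW}
\|\LL^{is}\|_{p\to p}\le C_{n,p}(1+|s|)^{n|1/p-1/2|},\qquad1<p<\infty.
\end{align}

\begin{Corollary}[The optimal modulus of continuity]\label{cor: HLp}
Let $1<p<\infty$ and $0\le\delta<1$, and let $\K>n|\frac1p-\frac12|+\max\{\frac12,\frac1p\}$ be an integer. Let $\omega:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, with $\omega(0)=0$. The following are equivalent:
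\begin{enumerate}[\upshape(a)]
\item $\int_0^1\omega(h)^2\frac{dh}h<\infty$;
\item $T_\sigma$ is bounded on $L^p(\RR^n)$ whenever, for $0\le\kappa\le\K$, $x,y\in\RR^n$ and $k\in\NN_0$,
$$|\diff^\kappa\sigma(x,\lambda_k)|\lesssim\lambda_k^{-\kappa},\qquad|\diff^\kappa\sigma(x,\lambda_k)-\diff^\kappa\sigma(y,\lambda_k)|\lesssim\omega\big(\lambda_k^{\delta/2}|x-y|\big)\lambda_k^{-\kappa}.$$
\end{enumerate}
\end{Corollary}

\begin{proof}
Assume (a) and let $\sigma$ be as in (b). By Lemma~\ref{lem: ext} and a cutoff near $\lambda=0$, we may extend $\sigma$ to $\lambda>0$ so that it satisfies the same estimates with $\partial_\lambda^\kappa$ in place of $\diff^\kappa$. The weight $w(s)=(1+|s|)^\K$ is admissible by \eqref{eq: SW}. Since $|(\lambda\partial_\lambda)^l\psi|\lesssim\psi$, Plancherel's theorem gives
$$N_t(\sigma)^2\lesssim\sup_x\sum_{\kappa\le\K}\int_0^\infty|\lambda^\kappa\partial_\lambda^\kappa\sigma(x,\lambda)|^2\psi(t\lambda)^2\frac{d\lambda}\lambda\lesssim1 .$$
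Let $\delta'=(1+\delta)/2$, and let $b_j$ be the convolution of $\sigma$ in $x$ with a compactly supported mollifier at scale $2^{-j\delta'}$. Then $|b_j|\lesssim1$ and $|\nabla_xb_j|\lesssim2^{j\delta'}$. By concavity,
$$|\lambda^\kappa\partial_\lambda^\kappa(\sigma-b_j)|\lesssim\omega\big(\lambda^{\delta/2}2^{-j\delta'}\big)\le\omega\big(2^{-j(1-\delta)/2}\big)(1+4^{-j}\lambda)^{\delta/2}.$$
The same Plancherel estimate yields $N_t(\sigma-b_j)\lesssim\omega(2^{-j(1-\delta)/2})$ for $t\sim4^{-j}$, and this sequence is in $\ell^2$ by (a). Theorem~\ref{th: Lp}, with $\delta'$ in place of $\delta$, applies to a constant multiple of $\sigma$.

Conversely, assume (b). Take $\phi\in C_0^\infty(\frac12,2)$ with $\phi(1)=1$, and set
$$\sigma(x,\lambda)=\sum_{j\ge0}\omega(2^{-j})e^{-i2^jx_1}\phi(4^{-j}\lambda).$$
By concavity and monotonicity, $\omega(2^{-j})\min\{2,2^jh\}\le2\omega(h)$, so $\sigma$ satisfies the estimates in (b). Let $g$ be a Schwartz function with $\|g\|_2=1$ and Fourier transform supported in $\{|\xi|\le\frac14\}$. The functions $g_j=e^{i2^jx_1}g$ are orthonormal, and $\|(\LL-4^j)g_j\|_2\lesssim2^j$. Therefore $\|\phi(4^{-j}\LL)g_j-g_j\|_2\lesssim2^{-j}$. Put
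$$f=\sum_{j\le M}\omega(2^{-j})g_j,\qquad\Omega^2=\sum_{j\le M}\omega(2^{-j})^2.$$
Then $\|f\|_2=\Omega$. Also $\|f\|_p\lesssim\Omega$, by the $L^p$ estimate for lacunary series on each period and the decay of $g$. Since
$$\ip{T_\sigma f,g}=\sum_{j\ge0}\omega(2^{-j})\ip{f,\phi(4^{-j}\LL)g_j}=\Omega^2+O(\Omega),$$
boundedness of $T_\sigma$ on $L^p$ forces $\Omega\lesssim1$ uniformly in $M$. This is (a).
\end{proof}

\subsubsection{Comparison with earlier results}
The choice $\K=\lceil n/2\rceil+1$ works for all $1<p<\infty$. For symbols without a growth factor, Corollary~\ref{cor: HLp} therefore improves the $L^p$ result for $\delta<1$ in \cite[Section~5.1]{LN}: its $n+1$ differences become $\lceil n/2\rceil+1$, and its $2\lceil\frac{n+1}{2(1-\delta)}\rceil$ derivatives become the optimal modulus of continuity. Corollary~\ref{cor: HL2} shows that the hypothesis of $L^2$ boundedness in \cite[Theorem~1.4]{BT} can be removed. For smooth symbols of order zero, its sufficiency part overlaps with \cite{BG}. What is new there is the minimal regularity, the independence of $n$, and the exact order for all $\rho$ and $\delta<1$.

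\subsection{Holomorphic symbols and Wiener space}

\begin{Corollary}[Symmetric contraction semigroups]\label{cor: hol}
Let $L\ge I$ generate a symmetric contraction semigroup, $1<p<\infty$ and $\theta_p<\theta\le\frac\pi2$. Let $\sigma$ be measurable on $X\times\Sigma_\theta$ and holomorphic in the second variable, with $|\sigma|\le1$. Assume one of the following:
\begin{enumerate}[\upshape(a)]
\item $\Lip_L(\sigma(\cdot,\lambda))\le(1+\lambda)^{\delta/2}$ for all $\l>0$ and some $0\le\delta<1$;
\item there is a non-decreasing $\omega:(0,1]\to[0,1]$ with $\int_0^1\omega(h)^2\frac{dh}h<\infty$ such that, for each $0<h\le1$, some measurable $b$, holomorphic in the second variable, satisfies
$$|\sigma-b|\le\omega(h)\ \text{ on }X\times\Sigma_\theta,\qquad\Lip_L(b(\cdot,\lambda))\le1/h\quad\forall\lambda>0.$$
\end{enumerate}
Then $T_\sigma$ is bounded on $L^p(X)$, with a bound that depends only on $p$, $\theta$, and $\delta$ or $\omega$.
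\end{Corollary}

\begin{proof}
Choose $\theta_p<\theta'<\theta''<\theta$ and $w(s)=e^{\theta'|s|}$. Moving the integral that defines $c_t^\sigma$ to the rays $\arg\lambda=\pm\theta''$ gives $|c_t^\sigma(x,s)|\lesssim e^{-\theta''|s|}\sup|\sigma|$. Hence $N_t(\sigma)\lesssim\sup|\sigma|$, and the same holds for $\sigma-b$. We apply Theorem~\ref{th: Lp} to a constant multiple of $\sigma$. In case (a) we take $b_j=\sigma$. In case (b) we take $\delta=\frac12$ and let $b_j$ be the function associated with $h=2^{-j/2}$.
\end{proof}

\begin{Example}[Wiener space]
Let $X$ be an abstract Wiener space, $\mathcal N$ the number operator, $\mathbb J_k$ the projection onto the $k$-th Wiener chaos and $\nabla$ the Malliavin derivative. For $L=I+\mathcal N$,
$$T_\sigma f(x)=\sum_{k\in\NN_0}\sigma(x,k+1)\,\mathbb J_kf(x).$$
By \eqref{eq: grad} and Corollary~\ref{cor: hol}, this operator is bounded on $L^p(X)$ if $\sigma(x,\cdot)$ is uniformly bounded and holomorphic in $\Sigma_\theta$ for some $\theta>\theta_p$, and $|\nabla\sigma(\cdot,\lambda)|\lesssim(1+\lambda)^{\delta/2}$ for some $\delta<1$. For instance, if $v$ is real and both $v$ and $\nabla v$ are bounded, the variable imaginary power $\sum_k(k+2)^{iv(x)}\mathbb J_kf(x)$ is bounded on $L^p(X)$ for all $1<p<\infty$.

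On $L^2(X)$ no holomorphy is needed. The proof of Corollary~\ref{cor: HL2} shows that \eqref{eq: HL2}, with $\lambda_k=k+1$, is sufficient for the same $m$, $\rho$ and $\delta$. Only the length of the first gradient enters, whereas the high-dimensional bounds for Weyl operators in \cite{AJN} involve mixed derivatives in all the variables.
\end{Example}

\appendix
\section{Extension of discrete symbols}

This appendix contains the standard extension lemma used in the proof of Corollary~\ref{cor: HLp}.

\begin{Lemma}\label{lem: ext}
Let $\K\in\NN$. There is a linear map from sequences $(s_k)_{k\in\ZZ}$ to functions $\tilde s\in C^\infty(\RR)$ such that $\tilde s(k)=s_k$ and
$$|\tilde s^{(\kappa)}(y)|\le C_\K\sum_{l=\kappa}^{\K}|\diff^ls_k|\qquad\forall y\in[k,k+1],\ 0\le\kappa\le\K.$$
\end{Lemma}

\begin{proof}
Let $Q_k(y)=\sum_{l<\K}\binom{y-k}{l}\diff^ls_k$, the polynomial that interpolates $s$ at $k,\dots,k+\K-1$. Take $\chi\in C_0^\infty(-1,1)$ with $\sum_k\chi(y-k)=1$, and set $\tilde s(y)=\sum_k\chi(y-k)Q_k(y)$. Comparing zeros and leading coefficients gives $Q_{k+1}-Q_k=\binom{y-k-1}{\K-1}\diff^\K s_k$. On $[k,k+1]$ we therefore have
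$$\tilde s(y)=Q_k(y)+\chi(y-k-1)\binom{y-k-1}{\K-1}\diff^\K s_k,$$
and the estimate follows by differentiation.
\end{proof}

In Corollary~\ref{cor: HLp} the lemma is applied with $\lambda=2y+n$ to the sequences $\sigma(x,\lambda_k)$ and $\sigma(x,\lambda_k)-\sigma(x',\lambda_k)$, extended by zero for $k<0$.

\end{document}
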